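\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\OT}{\Omega_T}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weaktos}{\stackrel{*}{\rightharpoonup}}

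\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Compressible fluids with fractional viscosity or alignment]{Global weak solutions for compressible fluids with fractional viscosity or singular alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global weak solutions satisfying the energy inequality are constructed for the isentropic compressible Navier--Stokes equations with dissipation $(-\Delta)^s$, for all finite energy data, all $0<s<1$, all dimensions $d$ and all $\gamma>\max\{1,d/(2s)\}$. The same is obtained for the Euler alignment system with pressure and strongly singular kernel, when the velocity coupling is superlinear or self-propulsion is present. For linear coupling alone, the momentum equation is obtained up to a Reynolds stress carried by the vacuum. The proof applies the identity behind the BD entropy to the heat regularizations of the solution and integrates it over the scales. This gives strong convergence of the pressure without renormalizing the continuity equation. In the absence of self-propulsion, the solutions are also shown to converge to a uniform flow for large times.
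\end{abstract}

\maketitle

\section{Introduction}
We address the global existence of finite energy weak solutions for compressible fluids with a nonlocal dissipation which controls less than one derivative of the velocity. On the torus $\T=\R^d/\mathbb Z^d$, $d\geq1$, the equations are
\begin{equation}\label{eq:main}
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^\gamma+\A[\rho,u]=\kappa\rho(1-|u|^2)u.
\end{aligned}
\end{equation}
The unknowns are the density $\rho\geq0$ and the velocity $u$, while $\gamma>1$ and $\kappa\geq0$ are constants. Given $s\in(0,1)$, we consider two dissipative forces:
\begin{align}
\A[\rho,u]&=(-\Delta)^su,\tag{NS}\label{NS}\\
\A[\rho,u](x)&=\rho(x)\int_{\T}\phi(x-y)|u(x)-u(y)|^{q-2}\big(u(x)-u(y)\big)\rho(y)\,dy.\tag{EA}\label{EA}
\end{align}
In \eqref{EA} we take $q\geq2$ and an even kernel $\phi$, continuous away from the origin, such that
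\begin{equation}\label{eq:kernel}
c_0^{-1}|z|^{-d-sq}\leq\phi(z)\leq c_0|z|^{-d-sq},\qquad z\in\T\setminus\{0\}.
\end{equation}
In case \eqref{NS} we set $q=2$.

With $\kappa=0$, the first choice gives the fractional, or hypo-viscous, compressible Navier--Stokes equations \cite{LQZZ,WZ}. The second gives the Euler alignment system, which is the hydrodynamic description of a flock of Cucker--Smale type \cite{S}. The classical linear coupling is $q=2$, and $q>2$ is the nonlinear alignment studied in \cite{T}. The term with $\kappa$ is the self-propulsion and friction force commonly used in swarming models, see for instance \cite{CFGS}.

The energy and the dissipation are
\begin{equation*}
\E(\rho,u)=\int_{\T}\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\Big)dx,\qquad \D(\rho,u)=\langle\A[\rho,u],u\rangle .
\end{equation*}
We assume only that the initial data $(\rho^0,\,m^0=\rho^0u^0)$ satisfy
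\begin{equation}\label{eq:id}
\rho^0\geq0,\qquad M:=\int_{\T}\rho^0dx>0,\qquad E_0:=\E(\rho^0,u^0)<\infty .
\end{equation}
The question is whether such data generate a global weak solution obeying the energy inequality, as they do for the classical viscosity by the theorems of Lions \cite{L} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. To our knowledge, for $d\geq2$ this was open for both forces and for every value of $s$ and $\gamma$. Our results are the following.

\begin{theorem}\label{teo:ns}
Let $d\geq1$, $s\in(0,1)$, $\kappa\geq0$, let $\A$ be given by \eqref{NS}, and assume
\begin{equation}\label{eq:gns}
\gamma>\max\Big\{1,\frac{d}{2s}\Big\}.
\end{equation}
Then for all data satisfying \eqref{eq:id} there exists a global finite energy weak solution of \eqref{eq:main}, in the sense of Definition \ref{def:ws}.
\end{theorem}

\begin{theorem}\label{teo:ea}
Let $d\geq1$, $s\in(0,1)$, $q\geq2$, $\kappa\geq0$, let $\A$ be given by \eqref{EA}, and assume
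\begin{equation}\label{eq:gea}
\gamma>\max\Big\{1,\frac{2d}{d+(1-s)q}\Big\}.
\end{equation}
Let the data satisfy \eqref{eq:id}.
\begin{enumerate}
\item If $q>2$ or $\kappa>0$, there exists a global finite energy weak solution of \eqref{eq:main}.
\item If $q=2$ and $\kappa=0$, there exists a global weak solution with vacuum defect. Namely, the momentum flux contains an additional nonnegative matrix-valued measure $\RR$, concentrated on the points $(t,x)$ where
\begin{equation}\label{eq:deep}
\int_{B_r(x)}\rho(t,y)\,dy=o(r^{d+2s})\quad\text{as }r\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{teo:flock}
Let $\kappa=0$ and $\bar u=M^{-1}\int_{\T}m^0dx$. The solutions constructed in Theorems \ref{teo:ns} and \ref{teo:ea} satisfy
\begin{equation*}
\esslim_{t\to\infty}\Big(\|\rho(t)-M\|_{L^\gamma}+\int_{\T}\rho|u-\bar u|^2(t)\,dx+\tr\RR_t(\T)\Big)=0,
\end{equation*}
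where $\RR=0$ except in Theorem \ref{teo:ea}\,(2).
\end{theorem}

For $s=1$, condition \eqref{eq:gns} becomes the condition $\gamma>d/2$ of \cite{FNP,F}. Up to the endpoint, \eqref{eq:gea} is the Hardy--Littlewood--Sobolev condition under which $\D(\rho,\psi)$ is finite for all $\rho\in L^\gamma$ and all smooth $\psi$. It holds for every $\gamma\geq2$.

Theorem \ref{teo:ea}\,(2) is a partial result. The pressure and the alignment force carry no defect, and \eqref{eq:main} holds in the usual weak sense on every open set where the density is locally bounded away from zero. However, we do not prove that $\RR$ vanishes if vacuum occurs.

Let us describe what was known. For \eqref{NS}, global strong solutions exist close to a constant state, see \cite{WZ}. Infinitely many weak solutions are built by convex integration in \cite{LQZZ}, without the energy inequality. For \eqref{EA} with $q=2$, there is a large data theory in one dimension. We refer to \cite{DKRT,ST} for the pressureless system, and to Constantin, Drivas and Shvydkoy \cite{CDS} for the system with pressure and $s$ close to $1$. The latter is the closest earlier work. It uses a nonlocal version of the Bresch--Desjardins (BD) entropy, based on a cancellation specific to $d=1$. In several dimensions and with pressure, global solutions are known for small perturbations of constant states \cite{BMTX,BTX,CTT}. For smooth kernels, convex integration gives weak solutions, which satisfy the energy inequality for suitably chosen initial velocities \cite{CFGS}. Measure-valued solutions of pressureless models are studied in \cite{FP,GRSW}. Finally, the flocking theorems of \cite{T} cover singular kernels and nonlinear couplings, and take the existence of a global solution as a hypothesis.

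The difficulty is that the velocity has only $s<1$ derivatives, so that the continuity equation cannot be renormalized. The Lions--Feireisl theory uses renormalization both to exclude concentrations of the pressure and to propagate the compactness of the density. The method of Bresch and Jabin \cite{BJ} also needs a Sobolev velocity. For degenerate viscosities, compactness comes from the BD entropy \cite{BD,BD2,BVY}, which requires a second order stress of a special algebraic form.

Our starting point is the work of Antonelli, Cianfarani Carnevale, Lattanzio and Spirito \cite{ACLS} on the relaxation limit of the quantum Navier--Stokes equations; see also \cite{BCMNS}. They show that, as the relaxation time vanishes, the BD entropy of $u+\nabla\log\rho$ turns into the free energy inequality of the limiting diffusion. Together with the energy, it gives compactness of the density with no information on the limit. Only the mixed term $\int\rho u\cdot\nabla\log\rho$ matters in that regime, and the dissipation which survives is generated by the conservative forces. The viscosity only has to dominate the inertial terms.

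We use this mechanism with a length scale in place of the relaxation time. Let $P_\tau=e^{\tau\Delta}$, $\rho_\tau=P_\tau\rho$ and $m_\tau=P_\tau(\rho u)$. For small $h$ we differentiate in time the quantity
\begin{equation*}
\int_0^h\int_{\T}m_\tau\cdot\nabla\log(1+\rho_\tau)\,dx\,d\tau .
\end{equation*}
By the BD identity, the inertial terms are quadratic in the increments of $u$ at scale $\sqrt\tau$, so a fractional dissipation controls them. The corresponding test field is small in every H\"older norm of order less than one, so the force $\A$ is negligible and no algebraic structure is needed. The concavity of the logarithm gives a lower bound for the pressure term. The outcome is
\begin{equation}\label{eq:keyintro}
\int_0^T\!\!\int_{\T}\rho^\gamma\Big(\log(1+\rho)-P_h\log(1+\rho_h)\Big)dxdt\leq Ch^\nu,\qquad\nu>0,
\end{equation}
and this one estimate rules out both concentrations and oscillations of the pressure. The density-weighted filtering used below is Favre's, and is standard in compressible turbulence \cite{Al}. The computation giving the sign is borrowed from the calculus of diffusion semigroups \cite{BGL}.

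\subsection*{Organization of the paper}
Section \ref{sec:2} contains the definition of weak solutions, the bounds provided by the dissipation, and the proof of \eqref{eq:keyintro}. In Section \ref{sec:3} we establish compactness, construct approximate solutions and prove the three theorems. The BD identity is recalled in Appendix A.

\subsection*{Notations}
We write $\OT=(0,T)\times\T$, $m=\rho u$ and $\delta f(x,y)=f(x)-f(y)$. The conjugate exponent of $p$ is $p'$. Functions on $\T$ are identified with periodic functions on $\R^d$, and for $z\in\T$ the symbol $|z|$ is the distance from the origin. The H\"older space of order $\theta$ is $C^\theta$, and $C_w([0,T];X)$ is the space of weakly continuous curves in $X$. We set $G_\tau(z)=(4\pi\tau)^{-d/2}e^{-|z|^2/(4\tau)}$ on $\R^d$ and call $\Gamma_\tau$ its periodization, so that $P_\tau f=\Gamma_\tau*f$. We recall that
\begin{equation}\label{eq:heat}
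0<\Gamma_\tau(z)\leq C\tau^{-d/2}e^{-|z|^2/(8\tau)},\qquad z\in\T,\quad 0<\tau\leq1 .
\end{equation}
Subsequences are not relabelled.

\section{Definition of Weak Solutions and A Priori Estimates}\label{sec:2}
From now on we assume \eqref{eq:gns} in case \eqref{NS} and \eqref{eq:gea} in case \eqref{EA}.

\subsection{Weak solutions}
In the two cases, the force acts on a test field $\psi$ respectively by
\begin{align*}
\langle\A[\rho,u],\psi\rangle&=\int_{\T}(-\Delta)^{s/2}u\cdot(-\Delta)^{s/2}\psi\,dx,\\
\langle\A[\rho,u],\psi\rangle&=\frac12\iint_{\T\times\T}\phi(x-y)|\delta u|^{q-2}\delta u\cdot\delta\psi\,\rho(x)\rho(y)\,dxdy .
\end{align*}

\begin{definition}\label{def:ws}
A pair $(\rho,u)$ on $(0,\infty)\times\T$, with $\rho\geq0$, is a finite energy weak solution of \eqref{eq:main} with data \eqref{eq:id} if the following hold.
\begin{enumerate}
\item Integrability conditions: for every $T>0$,
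\begin{equation*}
\E(\rho,u)\in L^\infty(0,T),\qquad\D(\rho,u)\in L^1(0,T),\qquad\kappa\rho|u|^4\in L^1(\OT),
\end{equation*}
and in case \eqref{NS} also $u\in L^2(0,T;H^s(\T))$.
\item Continuity equation: for every $\zeta\in C_c^\infty([0,\infty)\times\T)$,
\begin{equation*}
\int\rho^0\zeta(0)\,dx+\iint\big(\rho\,\partial_t\zeta+\rho u\cdot\nabla\zeta\big)\,dxdt=0 .
\end{equation*}
\item Momentum equation: for every $\psi\in C_c^\infty([0,\infty)\times\T;\R^d)$,
\begin{equation}\label{eq:wfme}
\begin{aligned}
\int m^0\cdot\psi(0)\,dx&+\iint\big(\rho u\cdot\partial_t\psi+\rho u\otimes u:\nabla\psi+\rho^\gamma\dive\psi\big)\,dxdt\\
&+\kappa\iint\rho(1-|u|^2)u\cdot\psi\,dxdt=\int_0^\infty\langle\A[\rho,u],\psi\rangle\,dt .
\end{aligned}
\end{equation}
\item Energy inequality: for a.e. $t>0$,
\begin{equation}\label{eq:ei}
\E(\rho,u)(t)+\int_0^t\Big(\D(\rho,u)+\kappa\int_{\T}\rho|u|^2(|u|^2-1)\,dx\Big)dt'\leq E_0 .
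\end{equation}
\end{enumerate}
In case \eqref{EA} with $q=2$ and $\kappa=0$, we call $(\rho,u)$ a weak solution with vacuum defect if (1) and (2) hold and there is a bounded, weakly-$*$ measurable family $(\RR_t)_{t>0}$ of measures on $\T$, with values in the nonnegative symmetric matrices, such that \eqref{eq:wfme} holds with $\rho u\otimes u+\RR$ in place of $\rho u\otimes u$ and, for a.e. $t>0$,
\begin{equation}\label{eq:eidef}
\E(\rho,u)(t)+\frac12\tr\RR_t(\T)+\int_0^t\Big(\D(\rho,u)+\int_{\T}\phi*\rho\;d\tr\RR_{t'}\Big)dt'\leq E_0 .
\end{equation}
\end{definition}

\begin{remark}[\emph{About the vacuum defect}]\label{rem:defect}
By \eqref{eq:eidef}, the function $\phi*\rho$, which takes values in $(0,\infty]$, is finite $\RR$-almost everywhere. At a point where it is finite, \eqref{eq:kernel} gives
\begin{equation*}
r^{-d-2s}\int_{B_r(x)}\rho\,dy\leq c_0\int_{B_r(x)}\phi(x-y)\rho(y)\,dy\to0\quad\text{as }r\to0,
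\end{equation*}
which is \eqref{eq:deep}.
\end{remark}

\begin{remark}[\emph{The velocity on the vacuum set}]
In case \eqref{EA} the values of $u$ on $\{\rho=0\}$ play no role. In case \eqref{NS} they are part of the solution.
\end{remark}

\subsection{Bounds provided by the dissipation}
Let $(\rho,u)$ be a time independent state with mass $M$ and finite energy. For $\tau>0$ the functions $\rho_\tau=P_\tau\rho$ and $m_\tau=P_\tau m$ are smooth, and $\rho_\tau\geq M\min\Gamma_\tau>0$. We define the filtered velocity $v_\tau=m_\tau/\rho_\tau$ and the tensor
\begin{equation}\label{eq:R}
\begin{aligned}
R_\tau(x)&=P_\tau(\rho u\otimes u)(x)-(\rho_\tau v_\tau\otimes v_\tau)(x)\\
&=\int_{\R^d}G_\tau(x-y)\big(u(y)-v_\tau(x)\big)\otimes\big(u(y)-v_\tau(x)\big)\rho(y)\,dy\geq0 .
\end{aligned}
\end{equation}
The kinetic energy below the scale $\sqrt\tau$, discounted near the vacuum, is
\begin{equation*}
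k_\tau(\rho,u)=\int_{\T}\frac{\rho_\tau}{1+\rho_\tau}\tr R_\tau\,dx .
\end{equation*}

\begin{lemma}\label{lem:diss}
There exist $\theta,\sigma\in(0,1)$, depending only on $d,s,q,\gamma$, with the following property. Let $(\rho,u)$ have mass $M$, energy at most $K$ and finite dissipation $\D$, and let $\bar u=M^{-1}\int m\,dx$. Then, with $C$ depending only on $K$, $M$ and the parameters of the system,
\begin{align}
|\langle\A[\rho,u],\psi\rangle|&\leq C\D^{1-1/q}\|\psi\|_{C^\theta},\label{eq:da}\\
k_\tau(\rho,u)&\leq C\tau^\sigma\D^{2/q},\qquad0<\tau\leq1/2,\label{eq:db}\\
\int_{\T}\rho|u-\bar u|^2dx&\leq C\D^{2/q}.\label{eq:dc}
\end{align}
In case \eqref{NS} we have $\|u\|_{H^s}^2\leq C(1+\D)$. In case \eqref{NS}, and in case \eqref{EA} with $q>2$, there is $r>2$, depending only on $d,s,q,\gamma$, such that
\begin{equation}\label{eq:dd}
\int_{\T}\rho|u|^rdx\leq C(1+\D).
\end{equation}
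\end{lemma}

\begin{proof}
\emph{Case \eqref{NS}.} Here $\D=\|u\|_{\dot H^s}^2$, and \eqref{eq:da} holds for any $\theta\in(s,1)$ because $C^\theta\subset H^s$.

Let $s_0=d/(2\gamma)$ and $\sigma=s-s_0$, which is positive by \eqref{eq:gns}. The Sobolev embedding $H^{s_0}\subset L^{2\gamma'}$ and Parseval's identity give
\begin{equation*}
\|u(\cdot+z)-u\|_{L^{2\gamma'}}\leq C\|u(\cdot+z)-u\|_{\dot H^{s_0}}\leq C|z|^\sigma\D^{1/2}.
\end{equation*}
Since $v_\tau(x)$ is the mean of $u$ for the weight in \eqref{eq:R}, the trace of that integral does not decrease if $v_\tau(x)$ is replaced by $u(x)$. Hence
\begin{equation*}
k_\tau\leq\int_{\R^d}G_\tau(z)\int_{\T}\rho(y)|u(y+z)-u(y)|^2dydz\leq C\|\rho\|_{L^\gamma}\tau^\sigma\D .
\end{equation*}
In the same way, with $c=\int u\,dx$,
\begin{equation*}
\int_{\T}\rho|u-\bar u|^2dx\leq\int_{\T}\rho|u-c|^2dx\leq\|\rho\|_{L^\gamma}\|u-c\|^2_{L^{2\gamma'}}\leq C\D .
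\end{equation*}
This proves \eqref{eq:dc}. It also gives $M|c|^2\leq4K+C\D$, and so the bound on $\|u\|_{H^s}$.

Since $s>s_0$, there is $b>2$ such that $H^s\subset L^{b\gamma'}$. With $r=4-4/b>2$, H\"older's inequality yields
\begin{equation*}
\int_{\T}\rho|u|^rdx\leq\Big(\int_{\T}\rho|u|^2dx\Big)^{1-2/b}\Big(\int_{\T}\rho|u|^bdx\Big)^{2/b}\leq C\|u\|_{H^s}^2 .
\end{equation*}

\emph{Case \eqref{EA}.} Let $\gamma_0=\min\{\gamma,2\}$. By \eqref{eq:gea} we can choose $\theta\in(s,1)$ with $2d/\gamma_0<d+(\theta-s)q$. Then $|z|^{(\theta-s)q-d}\in L^{\gamma_0'/2}(\T)$, and Young's convolution inequality gives
\begin{equation}\label{eq:young}
\iint\phi(x-y)|x-y|^{\theta q}|f_1(x)||f_2(y)|\,dxdy\leq C\|f_1\|_{L^\gamma}\|f_2\|_{L^\gamma}.
\end{equation}
By H\"older's inequality $|\langle\A,\psi\rangle|\leq\D^{1-1/q}\D(\rho,\psi)^{1/q}$, so \eqref{eq:da} follows.

Next, writing the variance in \eqref{eq:R} as a double integral, we find
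\begin{equation*}
k_\tau=\frac12\int|u(y)-u(y')|^2d\pi,\qquad d\pi=\frac{\Gamma_\tau(x-y)\Gamma_\tau(x-y')}{1+\rho_\tau(x)}\rho(y)\rho(y')\,dxdydy' .
\end{equation*}
The total mass of $\pi$ is $\int\rho_\tau^2/(1+\rho_\tau)\,dx\leq M$. By \eqref{eq:heat} and \eqref{eq:kernel} we have $\Gamma_{2\tau}\leq C\tau^{sq/2}\phi$. Dropping the denominator and integrating in $x$, we get
\begin{equation*}
\int|u(y)-u(y')|^qd\pi\leq\iint\Gamma_{2\tau}(y-y')|u(y)-u(y')|^q\rho(y)\rho(y')\,dydy'\leq C\tau^{sq/2}\D .
\end{equation*}
H\"older's inequality now gives \eqref{eq:db} with $\sigma=s$.

Finally, $\phi$ is bounded from below on $\T$. By Jensen's inequality,
\begin{equation*}
\int_{\T}\rho|u-\bar u|^qdx\leq\frac1M\iint|\delta u|^q\rho(x)\rho(y)\,dxdy\leq C\D .
\end{equation*}
This implies \eqref{eq:dc} and, since $M|\bar u|^2\leq2K$, also \eqref{eq:dd} with $r=q$.
\end{proof}

\subsection{The BD entropy at small scales}
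We set
\begin{equation*}
L(r)=\log(1+r),\qquad\Phi_\tau[\rho]=P_\tau L(\rho_\tau).
\end{equation*}
The mixed term of the BD entropy at scale $\sqrt\tau$ is
\begin{equation*}
B_\tau=\int_{\T}m_\tau\cdot\nabla L(\rho_\tau)\,dx=\int_{\T}m\cdot\nabla\Phi_\tau[\rho]\,dx,
\end{equation*}
and the inertial contribution to its time derivative will be
\begin{equation*}
I_\tau=\int_{\T}\Big((\rho_\tau v_\tau\otimes v_\tau+R_\tau):\nabla^2L(\rho_\tau)+L'(\rho_\tau)(\dive m_\tau)^2\Big)dx .
\end{equation*}

\begin{lemma}\label{lem:inertia}
There is $C=C(d,M)$ such that, for every state with mass $M$ and finite energy and every $0<\tau\leq1/2$,
\begin{equation}\label{eq:inertia}
I_\tau\leq C\,\frac{|\log\tau|}{\tau}\,k_\tau(\rho,u)+C\int_{\T}\rho|u|^2dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu(r)=r-\log(1+r)$. Then $\mu'=rL'$ and $0\leq\mu\leq r\mu'=r^2/(1+r)$. Lemma A in the appendix, applied to $(\rho_\tau,v_\tau)$, gives
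\begin{equation}\label{eq:i1}
I_\tau\leq d\int_{\T}\frac{\rho_\tau^2}{1+\rho_\tau}|\nabla v_\tau|^2dx+\int_{\T}R_\tau:\nabla^2L(\rho_\tau)\,dx .
\end{equation}
We estimate both integrals by means of
\begin{equation*}
b_\tau(x)=\int_{\R^d}\frac{|x-y|^2}{4\tau^2}G_\tau(x-y)\rho(y)\,dy .
\end{equation*}
First,
\begin{equation*}
\rho_\tau\nabla v_\tau(x)=\int_{\R^d}\big(u(y)-v_\tau(x)\big)\otimes\nabla G_\tau(x-y)\,\rho(y)\,dy,\qquad|\nabla G_\tau(z)|=\frac{|z|}{2\tau}G_\tau(z),
\end{equation*}
so the Cauchy--Schwarz inequality gives $\rho_\tau^2|\nabla v_\tau|^2\leq b_\tau\tr R_\tau$. Second, $\nabla^2G_\tau(z)\leq\frac{|z|^2}{4\tau^2}G_\tau(z)\,\mathbb I$ as matrices. Since $L$ is concave,
\begin{equation*}
\nabla^2L(\rho_\tau)\leq\frac{\nabla^2\rho_\tau}{1+\rho_\tau}\leq\frac{b_\tau}{1+\rho_\tau}\,\mathbb I .
\end{equation*}
As $R_\tau\geq0$, we deduce from \eqref{eq:i1} that
\begin{equation}\label{eq:i2}
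I_\tau\leq(d+1)\int_{\T}\frac{b_\tau\tr R_\tau}{1+\rho_\tau}\,dx .
\end{equation}

It remains to bound $b_\tau$. Let $\lambda=(2d+4)|\log\tau|$. Where $|z|^2/(4\tau)>\lambda$ we have
\begin{equation*}
\frac{|z|^2}{4\tau}G_\tau(z)\leq Ce^{-\lambda/4}G_{2\tau}(z)=C\tau^{1+d/2}G_{2\tau}(z).
\end{equation*}
Since $\rho_{2\tau}\leq CM\tau^{-d/2}$, it follows that $b_\tau\leq\lambda\tau^{-1}\rho_\tau+CM$. We insert this in \eqref{eq:i2} and use $\int\tr R_\tau\,dx\leq\int\rho|u|^2dx$.
\end{proof}

The next proposition is the main estimate. It is stated for distributional solutions, and it allows for the artificial diffusion used in Section \ref{sec:3}.

\begin{proposition}\label{prop:key}
Let $\e\in(0,1)$, $\theta,\sigma\in(0,1)$ and $K,T>0$. Let $(\rho,u)$ have mass $M$ and solve
\begin{equation}\label{eq:forced}
\begin{aligned}
&\partial_t\rho+\dive m=\e\Delta\rho,\\
&\partial_tm+\dive(\rho u\otimes u)+\nabla\rho^\gamma=\e\Delta m+F
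\end{aligned}
\end{equation}
in the sense of distributions in $\OT$. Assume that $|\langle F(t),\psi\rangle|\leq a(t)\|\psi\|_{C^\theta}$ for all smooth $\psi$, and that
\begin{equation}\label{eq:hyp}
\esssup_{(0,T)}\E+\int_0^Ta\,dt+\sup_{0<\tau\leq1/2}\tau^{-\sigma}\int_0^Tk_\tau\,dt+\e^{3/2}\iint_{\OT}|\nabla\sqrt\rho|^2dxdt\leq K .
\end{equation}
Then, with $\nu=\frac12\min\{\sigma,\frac{1-\theta}2\}$ and $C=C(d,M,K,T,\theta,\sigma)$,
\begin{equation}\label{eq:key}
\iint_{\OT}\rho^\gamma\big(L(\rho)-\Phi_h[\rho]\big)\,dxdt\leq C\big(h^\nu+\e^{1/4}\big),\qquad0<h\leq1/2 .
\end{equation}
\end{proposition}

\begin{proof}
We write $\Phi_\tau=\Phi_\tau[\rho]$. Applying $P_\tau$ to \eqref{eq:forced} and using $\Delta P_\tau=\partial_\tau P_\tau$, we obtain
\begin{align*}
&\partial_t\rho_\tau+\dive m_\tau=\e\,\partial_\tau\rho_\tau,\\
&\partial_tm_\tau+\dive(\rho_\tau v_\tau\otimes v_\tau+R_\tau)+\nabla P_\tau(\rho^\gamma)=\e\,\partial_\tau m_\tau+P_\tau F .
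\end{align*}
In particular, $\rho_\tau$ and $m_\tau$ belong to $W^{1,1}(0,T;C^j(\T))$ for every $j$, locally uniformly in $\tau>0$. Thus $B_\tau$ is absolutely continuous in time, and the chain rule gives
\begin{equation}\label{eq:bd}
\frac{d}{dt}B_\tau-\int_{\T}\rho^\gamma\Delta\Phi_\tau\,dx=I_\tau+\langle F,\nabla\Phi_\tau\rangle+\e\,\partial_\tau B_\tau .
\end{equation}

We start with the pressure term. Since $L''<0$,
\begin{equation*}
\partial_\tau\Phi_\tau=\Delta\Phi_\tau+P_\tau\big(L'(\rho_\tau)\Delta\rho_\tau\big)=2\Delta\Phi_\tau-P_\tau\big(L''(\rho_\tau)|\nabla\rho_\tau|^2\big)\geq2\Delta\Phi_\tau .
\end{equation*}
Hence, for $0<\eta<h$, we have the pointwise inequality $\Phi_\eta-\Phi_h\leq-2\int_\eta^h\Delta\Phi_\tau\,d\tau$. We multiply it by $\rho^\gamma\geq0$ and use \eqref{eq:bd} to get
\begin{equation}\label{eq:k1}
\begin{aligned}
\frac12\iint_{\OT}\rho^\gamma(\Phi_\eta-\Phi_h)\,dxdt\leq{}&\int_\eta^h\Big(2\sup_t|B_\tau|+\int_0^T\big(I_\tau+\langle F,\nabla\Phi_\tau\rangle\big)dt\Big)d\tau\\
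&+\e\int_0^T\big(|B_h|+|B_\eta|\big)dt .
\end{aligned}
\end{equation}

By \eqref{eq:heat} we have $0\leq L(\rho_\tau)\leq C|\log\tau|$. The smoothing estimates of the heat semigroup then give
\begin{equation*}
\|\nabla\Phi_\tau\|_{C^\theta}\leq C|\log\tau|\,\tau^{-(1+\theta)/2}.
\end{equation*}
Moreover $|B_\tau|\leq\|m\|_{L^1}\|\nabla\Phi_\tau\|_{L^\infty}$ and $\|m\|_{L^1}^2\leq2MK$. By \eqref{eq:inertia} and \eqref{eq:hyp}, the first term on the right-hand side of \eqref{eq:k1} is therefore at most
\begin{equation*}
C\int_0^h|\log\tau|\big(\tau^{-(1+\theta)/2}+\tau^{\sigma-1}\big)d\tau\leq Ch^\nu .
\end{equation*}

For the last term, the Cauchy--Schwarz inequality gives
\begin{equation*}
|m_\tau|^2\leq\rho_\tau P_\tau(\rho|u|^2),\qquad|\nabla\rho_\tau|^2\leq4\rho_\tau P_\tau(|\nabla\sqrt\rho|^2).
\end{equation*}
Since $\rho_\tau L'(\rho_\tau)\leq1$, we get $|B_\tau|\leq2\|\sqrt\rho u\|_{L^2}\|\nabla\sqrt\rho\|_{L^2}$ for every $\tau>0$. By \eqref{eq:hyp}, the last term of \eqref{eq:k1} is at most $C\e^{1/4}$, uniformly in $\eta$.

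Finally, $\Phi_\eta\geq0$ and $\Phi_\eta\to L(\rho)$ in $L^1(\OT)$ as $\eta\to0$. Fatou's lemma yields \eqref{eq:key}.
\end{proof}

\begin{remark}[\emph{About the restriction $s<1$}]
Estimate \eqref{eq:key} involves no regularity of the initial density, so it expresses a regularizing effect. For the classical constant viscosity, oscillations of the initial density persist \cite{L}. Accordingly, the force $\Delta u$ does not satisfy the assumption on $F$ with $\theta<1$.
\end{remark}

\section{Main results}\label{sec:3}
The proofs rely on two compactness lemmas and on the construction of approximate solutions.

\subsection{Preliminary results}
We shall often use that convergence in $C_w([0,T];L^p(\T))$ becomes uniform convergence on $[0,T]\times\T$ after convolution in space with a continuous kernel. We begin with the density.

\begin{lemma}\label{lem:rho}
Let $\rho^n\geq0$ converge to $\rho$ in $C_w([0,T];L^\gamma(\T))$. Assume that, for some $C,\nu>0$,
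\begin{equation}\label{eq:keyn}
\limsup_{n\to\infty}\iint_{\OT}(\rho^n)^\gamma\big(L(\rho^n)-\Phi_h[\rho^n]\big)\,dxdt\leq Ch^\nu,\qquad0<h\leq1/2 .
\end{equation}
Then $\rho^n\to\rho$ strongly in $L^\gamma(\OT)$.
\end{lemma}

\begin{proof}
For fixed $h$, the functions $\Phi_h[\rho^n]$ converge uniformly to $\Phi_h[\rho]$. Taking $h=1/2$ in \eqref{eq:keyn}, we see that $(\rho^n)^\gamma L(\rho^n)$ is bounded in $L^1(\OT)$ for large $n$. Hence $(\rho^n)^\gamma$ is equi-integrable.

Let $\Y=(\Y_{t,x})$ be the Young measure on $[0,\infty)$ generated by a subsequence of $\rho^n$. Then $\langle\Y,r\rangle=\rho$, and $(\rho^n)^\gamma\weakto\bar p:=\langle\Y,r^\gamma\rangle$ in $L^1(\OT)$. By lower semicontinuity,
\begin{equation}\label{eq:r1}
\iint_{\OT}\langle\Y,r^\gamma L(r)\rangle\,dxdt\leq\iint_{\OT}\bar p\,\Phi_h[\rho]\,dxdt+Ch^\nu<\infty .
\end{equation}

We now let $h\to0$. Jensen's inequality gives
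\begin{equation*}
\bar p\log(1+\bar p)\leq\gamma\langle\Y,r^\gamma L(r)\rangle\in L^1(\OT),\qquad\Phi_h[\rho]\leq L(\rho_{2h}).
\end{equation*}
From the inequality $ab\leq a\log(1+a)+e^b$, valid for $a,b\geq0$, we obtain
\begin{equation*}
0\leq\bar p\,\Phi_h[\rho]\leq\bar p\log(1+\bar p)+1+\rho_{2h}.
\end{equation*}
The right-hand side converges in $L^1(\OT)$, and $\Phi_h[\rho]\to L(\rho)$ in measure. By Vitali's theorem $\bar p\,\Phi_h[\rho]\to\bar pL(\rho)$ in $L^1(\OT)$, and \eqref{eq:r1} becomes
\begin{equation*}
\iint_{\OT}\big\langle\Y,r^\gamma\big(L(r)-L(\rho)\big)\big\rangle\,dxdt\leq0 .
\end{equation*}

By concavity, $L(r)-L(\rho)\geq(r-\rho)/(1+r)$. Let $H(r)=r^\gamma/(1+r)$. Since $\langle\Y,r-\rho\rangle=0$, we conclude that
\begin{equation*}
\iint_{\OT}\big\langle\Y,\big(H(r)-H(\rho)\big)(r-\rho)\big\rangle\,dxdt\leq0 .
\end{equation*}
The function $H$ is strictly increasing, so $\Y_{t,x}$ is the Dirac mass at $\rho(t,x)$ almost everywhere. Thus $\rho^n\to\rho$ in measure, and equi-integrability gives the claim.
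\end{proof}

Next we consider the terms containing the velocity.

\begin{lemma}\label{lem:u}
Let $(\rho^n,u^n)$ have mass $M$, with $\E(\rho^n,u^n)$ bounded in $L^\infty(0,T)$ and $\D(\rho^n,u^n)$ bounded in $L^1(0,T)$. Assume that
\begin{equation}\label{eq:cw}
\rho^n\to\rho\ \text{ in }C_w([0,T];L^\gamma),\qquad m^n\to m\ \text{ in }C_w([0,T];L^{\frac{2\gamma}{\gamma+1}}),
\end{equation}
and that $\rho^n\to\rho$ strongly in $L^\gamma(\OT)$. Then there exist $u$ with $m=\rho u$ and $\RR\geq0$ such that, up to a subsequence, the following hold.
\begin{enumerate}
\item $\rho^nu^n\otimes u^n\weaktos\rho u\otimes u+\RR$ in the dual of $L^1(0,T;C(\T))$, and $u^n\to u$ a.e. on $\{\rho>0\}$.
\item If $\rho^n|u^n|^r$ is bounded in $L^1(\OT)$ for some $r>2$, then $\rho^nf(u^n)\to\rho f(u)$ in $L^1(\OT)$ for every continuous $f$ with $f(v)=o(|v|^r)$ at infinity. In particular $\RR=0$.
\item For every smooth $\psi$ and every $t\leq T$,
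\begin{gather}
\int_0^T\langle\A[\rho^n,u^n],\psi\rangle\,dt\to\int_0^T\langle\A[\rho,u],\psi\rangle\,dt,\notag\\
\int_0^t\D(\rho,u)\,dt'\leq\liminf_{n\to\infty}\int_0^t\D(\rho^n,u^n)\,dt' .\label{eq:lsc}
\end{gather}
\item In case \eqref{EA} with $q=2$, the term $\int_0^t\int_{\T}\phi*\rho\;d\tr\RR_{t'}\,dt'$ can be added to the left-hand side of \eqref{eq:lsc}.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\rho^n\to\rho$ a.e. and that $\rho^nu^n\otimes u^n$ has a weak-$*$ limit $\mathfrak M$. For every constant vector $U$, passing to the limit in $\rho^n(u^n-U)\otimes(u^n-U)\geq0$ gives
\begin{equation*}
\mathfrak M\geq m\otimes U+U\otimes m-\rho\,U\otimes U .
\end{equation*}
We take absolutely continuous parts and let $U$ run through a countable dense set. It follows that $m=0$ a.e. on $\{\rho=0\}$ and that $\RR:=\mathfrak M-\rho u\otimes u\geq0$, where $u=m/\rho$ on $\{\rho>0\}$.

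In case \eqref{EA} we set $u=0$ on $\{\rho=0\}$. In case \eqref{NS}, Lemma \ref{lem:diss} allows us to define $u$ on all of $\OT$ as the weak limit of $u^n$ in $L^2(0,T;H^s)$. The two definitions agree on $\{\rho>0\}$, because $H^s\subset L^{\gamma'}$ and $\rho^n\to\rho$ strongly in $L^2(0,T;L^\gamma)$.

To prove the pointwise convergence, let $g(r)=r/(1+r)$ and $w_\tau=P_\tau g(\rho_\tau)$. This function is continuous and takes values in $[0,1]$. For fixed $\tau$, the functions $\rho^n_\tau$ and $m^n_\tau$ converge uniformly, and $\rho^n_\tau$ is bounded away from zero. Hence, by \eqref{eq:R},
\begin{equation*}
\lim_{n\to\infty}\int_0^Tk_\tau(\rho^n,u^n)\,dt=\int_0^Tk_\tau(\rho,u)\,dt+\iint_{\OT}w_\tau\,d\tr\RR .
\end{equation*}
By \eqref{eq:db}, the last integral is at most $C\tau^\sigma$. For every continuous field $U$ on $[0,T]\times\T$ we therefore have
\begin{equation*}
\lim_{n\to\infty}\iint_{\OT}w_\tau\rho^n|u^n-U|^2dxdt\leq\iint_{\OT}\rho|u-U|^2dxdt+C\tau^\sigma .
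\end{equation*}
We write $m^n-m=\rho^n(u^n-U)+(\rho^n-\rho)U+\rho(U-u)$, use the Cauchy--Schwarz inequality, and let $U\to u$ in $L^2(\rho\,dxdt)$. This gives
\begin{equation*}
\limsup_{n\to\infty}\iint_{\OT}w_\tau|m^n-m|\,dxdt\leq C\tau^{\sigma/2}.
\end{equation*}
As $\tau\to0$, we have $w_\tau\to g(\rho)$ in $L^p(\OT)$ for every finite $p$, while $m^n$ is bounded in $L^{2\gamma/(\gamma+1)}(\OT)$. Hence $g(\rho)(m^n-m)\to0$ in $L^1(\OT)$, and (1) follows.

For bounded $f$, assertion (2) follows from (1) by dominated convergence. The general case is obtained by truncating $f$, since the integral of $\rho^n|f(u^n)|$ over $\{|u^n|>j\}$ tends to zero as $j\to\infty$, uniformly in $n$.

In case \eqref{NS}, assertion (3) follows from the weak convergence of $u^n$. In case \eqref{EA}, let $\omega^n=\phi(x-y)\rho^n(x)\rho^n(y)$, and write the integrand of $2\langle\A[\rho^n,u^n],\psi\rangle$ as $X^n\cdot Z^n$, with
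\begin{equation*}
X^n=(\omega^n)^{1/q'}|\delta u^n|^{q-2}\delta u^n,\qquad Z^n=(\omega^n)^{1/q}\delta\psi .
\end{equation*}
Define $\omega,X,Z$ in the same way from $(\rho,u)$. We have $|Z^n-Z|^q\leq C|x-y|^{\theta q}|\omega^n-\omega|$, so $Z^n\to Z$ in $L^q(\OT\times\T)$ by \eqref{eq:young}. The sequence $X^n$ is bounded in $L^{q'}$ and converges to $X$ a.e. on $\{\omega>0\}$. Thus it converges weakly on this set, outside of which $Z=0$. This proves the convergence of the force, and \eqref{eq:lsc} follows from Fatou's lemma.

For (4), let $\phi_j=\min\{\phi,j\}$, which is continuous. Since $q=2$,
\begin{equation*}
\D(\rho^n,u^n)\geq\int_{\T}\Big((\phi_j*\rho^n)\,\rho^n|u^n|^2-m^n\cdot(\phi_j*m^n)\Big)dx .
\end{equation*}
The convolutions converge uniformly. The integral over $(0,t)$ of the right-hand side therefore tends to
\begin{equation*}
\int_0^t\Big(\frac12\iint\phi_j(x-y)|\delta u|^2\rho(x)\rho(y)\,dxdy+\int_{\T}\phi_j*\rho\;d\tr\RR_{t'}\Big)dt' ,
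\end{equation*}
and we let $j\to\infty$ by monotone convergence.
\end{proof}

As an approximating system we take \eqref{eq:forced} with
\begin{equation}\label{eq:F}
F=-\A[\rho,u]+\kappa\rho u-(\kappa+\e)\rho|u|^2u,\qquad(\rho,m)|_{t=0}=(P_\e\rho^0,P_\e m^0).
\end{equation}
These data are smooth and have positive density and mass $M$. By Jensen's inequality their energy is at most $E_0$.

\begin{lemma}\label{lem:approx}
For every $\e\in(0,1)$, problem \eqref{eq:forced}, \eqref{eq:F} has a global distributional solution with mass $M$, such that $\rho$ and $m$ are weakly continuous in time and \eqref{eq:ei} holds. For every $T>0$ there is $K_T$, independent of $\e$, such that
\begin{equation}\label{eq:ub}
\esssup_{(0,T)}\E+\int_0^T\D\,dt+\iint_{\OT}\Big((\kappa+\e)\rho|u|^4+\e^{3/2}|\nabla\sqrt\rho|^2\Big)dxdt\leq K_T .
\end{equation}
If $\kappa=0$, then $\E$ agrees a.e. with a nonincreasing function, and \eqref{eq:ub} holds with the same constant on every time interval of length $T$.
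\end{lemma}

\begin{proof}
\emph{Step 1: Galerkin solutions.} We use the scheme of \cite[Section 2]{FNP} and \cite[Chapter 7]{F}. Let $V_N$ be the space of vector-valued trigonometric polynomials of degree at most $N$. Given $u\in C([0,T];V_N)$, the first equation in \eqref{eq:forced} is linear and parabolic. Its solution is smooth in $x$ and $C^1$ in $t$, has mass $M$, and depends on $u$ in a locally Lipschitz way. By the maximum principle it is bounded from above and away from zero in terms of $\int_0^T\|\dive u\|_{L^\infty}dt$.

We require the second equation to hold against test fields in $V_N$. As initial velocity we take the orthogonal projection of $P_\e m^0/P_\e\rho^0$ onto $V_N$ in $L^2(P_\e\rho^0\,dx)$, so that the initial energy is at most $E_0$. The projected force is locally Lipschitz in $(\rho,u)\in L^\infty\times V_N$; in case \eqref{EA} this holds because $q\geq2$ and $|z|^q\phi\in L^1$. The contraction principle, applied to the integral form of the equation, gives a local solution $(\rho^N,u^N)$.

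\emph{Step 2: estimates.} We omit the index $N$. Using the first equation and integrating by parts, we have
\begin{align*}
\int_{\T}\big(\partial_tm+\dive(\rho u\otimes u)-\e\Delta m\big)\cdot u\,dx&=\frac d{dt}\int_{\T}\frac12\rho|u|^2dx+\e\int_{\T}\rho|\nabla u|^2dx,\\
\int_{\T}\nabla\rho^\gamma\cdot u\,dx&=\frac d{dt}\int_{\T}\frac{\rho^\gamma}{\gamma-1}dx+\frac{4\e}\gamma\int_{\T}|\nabla\rho^{\gamma/2}|^2dx .
\end{align*}
Testing the second equation with $u$, we thus obtain
\begin{equation}\label{eq:en}
\frac{d\E}{dt}+\D+\kappa\int_{\T}\rho|u|^2(|u|^2-1)\,dx+\e\int_{\T}\Big(\rho|u|^4+\rho|\nabla u|^2+\frac4\gamma|\nabla\rho^{\gamma/2}|^2\Big)dx=0 .
\end{equation}
Since $|u|^2(|u|^2-1)\geq(|u|^4-1)/2$, this bounds all the terms of \eqref{eq:ub} but the last one. It also gives $\e\iint_{\OT}\rho|\nabla u|^2\leq C$. For the last term we use
\begin{equation*}
\frac d{dt}\int_{\T}\rho\log\rho\,dx+4\e\int_{\T}|\nabla\sqrt\rho|^2dx=-\int_{\T}\rho\dive u\,dx\leq\sqrt{dM}\,\|\sqrt\rho\,\nabla u\|_{L^2}.
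\end{equation*}
As $|\rho\log\rho|\leq C(1+\rho^\gamma)$, we get $\e\iint_{\OT}|\nabla\sqrt\rho|^2\leq C\e^{-1/2}$. This proves \eqref{eq:ub}, uniformly in $N$ and $\e$. If $\kappa=0$ the energy is nonincreasing, and the same argument applies on any interval of length $T$.

The nonnegative densities with mass $M$ and a given bound in $L^\gamma$ form a weakly compact set, and a nonzero element of $V_N$ vanishes only on a null set. Hence $\int\rho|v|^2dx\geq c_N\|v\|_{L^2}^2$ for such densities and all $v\in V_N$, with $c_N>0$. The energy therefore bounds $u$ in $V_N$ on finite time intervals, and the Galerkin solution is global.

\emph{Step 3: the limit $N\to\infty$.} By \eqref{eq:da} and H\"older's inequality, $|\langle F,\psi\rangle|\leq a\|\psi\|_{C^\theta}$ with
\begin{equation}\label{eq:a}
a=C\Big(1+\D^{1-1/q}+\Big((\kappa+\e)\int_{\T}\rho|u|^4dx\Big)^{3/4}\Big).
\end{equation}
By \eqref{eq:ub}, this function is bounded in $L^p(0,T)$ for $p=\min\{q',4/3\}>1$, uniformly in $N$ and $\e$. The equations then show that each Fourier coefficient of $\rho^N$ and $m^N$ is equicontinuous in time for large $N$. The energy bounds $\rho^N$ in $L^\gamma$ and $m^N$ in $L^{2\gamma/(\gamma+1)}$. The Arzel\`a--Ascoli theorem gives \eqref{eq:cw} along a subsequence.

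For fixed $\e$, the gradient $\nabla\rho^N=2\sqrt{\rho^N}\nabla\sqrt{\rho^N}$ is bounded in $L^1(\OT)$. Hence
\begin{equation*}
\|\rho^N-P_\tau\rho^N\|_{L^1(\OT)}\leq C_\e\sqrt\tau,
\end{equation*}
and so $\rho^N\to\rho$ in $L^1(\OT)$. By \eqref{eq:en}, $(\rho^N)^{\gamma/2}$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, which embeds in $L^{2+4/d}(\OT)$. Therefore $\rho^N\to\rho$ in $L^\gamma(\OT)$.

Lemma \ref{lem:u} now applies with $r=4$, and we can pass to the limit in every term of the equations. The energies converge in $L^1(0,T)$. The bounds \eqref{eq:ub} and \eqref{eq:ei} are preserved, by \eqref{eq:lsc}, weak lower semicontinuity and Fatou's lemma; for the term with $\kappa$ we use that $\rho(|u|^4-|u|^2+1)\geq0$. A diagonal argument in $T$ completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{teo:ns} and \ref{teo:ea}}
Let $\e_n\to0$, let $(\rho^n,u^n)$ be the solutions given by Lemma \ref{lem:approx}, and fix $T>0$. The bounds \eqref{eq:ub} and \eqref{eq:a} are uniform in $n$. As in Step 3 above, they give \eqref{eq:cw} along a subsequence.

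By \eqref{eq:db} and $q\geq2$, we have $\int_0^Tk_\tau(\rho^n,u^n)\,dt\leq C\tau^\sigma$. Thus \eqref{eq:hyp} holds with a constant independent of $n$, and Proposition \ref{prop:key} yields \eqref{eq:keyn}. By Lemma \ref{lem:rho},
\begin{equation}\label{eq:strong}
\rho^n\to\rho\ \text{ in }L^\gamma(\OT),\qquad(\rho^n)^\gamma\to\rho^\gamma\ \text{ in }L^1(\OT).
\end{equation}
We can now apply Lemma \ref{lem:u}. By a diagonal argument, its conclusions hold for every $T$, with $(\rho,u,\RR)$ defined for all positive times.

We pass to the limit in the weak formulation of \eqref{eq:forced}, \eqref{eq:F}. The initial data converge in $L^1(\T)$. The terms $\e_n\Delta\rho^n$ and $\e_n\Delta m^n$ tend to zero in the sense of distributions, and
\begin{equation*}
\e_n\iint_{\OT}\rho^n|u^n|^3dxdt\leq(\e_nMT)^{1/4}K_T^{3/4}\to0 .
\end{equation*}
The pressure converges by \eqref{eq:strong}, and the force $\A$ by Lemma \ref{lem:u}\,(3). If $\kappa>0$, the self-propulsion term converges by Lemma \ref{lem:u}\,(2) with $r=4$. Hence the continuity equation holds, and so does \eqref{eq:wfme} with $\rho u\otimes u+\RR$ in place of $\rho u\otimes u$.

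Regarding the energy, we have
\begin{equation}\label{eq:conve}
\E(\rho^n,u^n)\weaktos e:=\E(\rho,u)+\frac12\tr\RR_t(\T)\quad\text{in }L^\infty(0,T).
\end{equation}
We multiply the inequality \eqref{eq:ei} for $(\rho^n,u^n)$ by a nonnegative function in $C_c(0,\infty)$ and integrate in $t$. By \eqref{eq:conve}, \eqref{eq:lsc} and Fatou's lemma, the limit satisfies \eqref{eq:ei} with $e(t)$ in place of $\E(\rho,u)(t)$.

In case \eqref{NS}, and in case \eqref{EA} with $q>2$, estimate \eqref{eq:dd} bounds $\rho^n|u^n|^r$ in $L^1(\OT)$ for some $r>2$. If $\kappa>0$, the same bound with $r=4$ is part of \eqref{eq:ub}. In all these cases $\RR=0$ by Lemma \ref{lem:u}\,(2). This proves Theorem \ref{teo:ns} and Theorem \ref{teo:ea}\,(1).

In the remaining case, Lemma \ref{lem:u}\,(4) gives \eqref{eq:eidef}. Theorem \ref{teo:ea}\,(2) then follows from Remark \ref{rem:defect}. \qed

\subsection{Proof of Theorem \ref{teo:flock}}
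Let $\kappa=0$. By Lemma \ref{lem:approx} and \eqref{eq:conve}, the function $e$ agrees a.e. with a nonincreasing function. Test fields independent of $x$ in \eqref{eq:wfme} show that $\int m(t)\,dx=M\bar u$ for all $t$.

Estimate \eqref{eq:key} holds for $\rho^n$ on each interval $(j,j+1)$, with a constant independent of $j$ and $n$. We let $n\to\infty$, using \eqref{eq:strong} and Fatou's lemma. It follows that the translates $\rho^{(j)}=\rho(\cdot+j)$ satisfy \eqref{eq:keyn} with $T=1$. By the continuity equation, a subsequence converges in $C_w([0,1];L^\gamma)$ to some $\rho^\infty$ of mass $M$. By Lemma \ref{lem:rho}, it converges strongly in $L^\gamma(\Omega_1)$.

The energy inequality, together with the positive lower bound on $\phi*\rho$ when a defect is present, shows that $\D$ and $\tr\RR_t(\T)$ belong to $L^1(0,\infty)$. By \eqref{eq:dc},
\begin{equation}\label{eq:kin}
\int_j^{j+1}\Big(\D+\tr\RR_t(\T)+\int_{\T}\rho|u-\bar u|^2dx\Big)dt\to0\quad\text{as }j\to\infty .
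\end{equation}
Using also \eqref{eq:da}, we pass to the limit in the translated equations and find
\begin{equation*}
\partial_t\rho^\infty+\bar u\cdot\nabla\rho^\infty=0,\qquad\big(\partial_t\rho^\infty+\bar u\cdot\nabla\rho^\infty\big)\bar u+\nabla(\rho^\infty)^\gamma=0 .
\end{equation*}
Hence $\rho^\infty$ is constant in space, so $\rho^\infty=M$. By \eqref{eq:kin} and monotonicity, $e(t)$ has the essential limit $e_\infty=\frac M2|\bar u|^2+\frac{M^\gamma}{\gamma-1}$. Now
\begin{equation*}
e(t)-e_\infty=\frac12\int_{\T}\rho|u-\bar u|^2dx+\frac12\tr\RR_t(\T)+\frac1{\gamma-1}\Big(\int_{\T}\rho^\gamma dx-M^\gamma\Big).
\end{equation*}
The three terms are nonnegative, so each tends to zero. In particular $\|\rho(t)\|_{L^\gamma}\to M$. Since $\|\frac12(\rho(t)+M)\|_{L^\gamma}\geq M$, the uniform convexity of $L^\gamma$ gives $\|\rho(t)-M\|_{L^\gamma}\to0$. \qed

\section*{Appendix A}
The following identity is the algebraic core of the BD entropy \cite{BD,BD2}. We include its short proof.

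\begin{lemmaA}
Let $\rho>0$ and $v$ be smooth on $\T$. Let $L$ and $\mu$ be smooth functions on $(0,\infty)$ with $\mu'(r)=rL'(r)$. Then
\begin{multline*}
\int_{\T}\Big(\rho v\otimes v:\nabla^2L(\rho)+L'(\rho)\big(\dive(\rho v)\big)^2\Big)dx\\
=\int_{\T}\Big(\mu(\rho)\,\nabla v:(\nabla v)^t+\big(\rho\mu'(\rho)-\mu(\rho)\big)(\dive v)^2\Big)dx .
\end{multline*}
\end{lemmaA}

\begin{proof}
An integration by parts gives
\begin{equation*}
\int_{\T}\rho v\otimes v:\nabla^2L(\rho)\,dx=-\int_{\T}\Big(L'(\rho)\dive(\rho v)\,v\cdot\nabla\rho+\big((v\cdot\nabla)v\big)\cdot\nabla\mu(\rho)\Big)dx .
\end{equation*}
Since $\dive(\rho v)-v\cdot\nabla\rho=\rho\dive v$, the left-hand side of the identity equals
\begin{multline*}
\int_{\T}\Big(\mu'(\rho)\dive(\rho v)\dive v-\big((v\cdot\nabla)v\big)\cdot\nabla\mu(\rho)\Big)dx\\
=\int_{\T}\Big(\rho\mu'(\rho)(\dive v)^2-\big((v\cdot\nabla)v-v\dive v\big)\cdot\nabla\mu(\rho)\Big)dx .
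\end{multline*}
We integrate the last term by parts and use
\begin{equation*}
\dive\big((v\cdot\nabla)v-v\dive v\big)=\nabla v:(\nabla v)^t-(\dive v)^2 .\qedhere
\end{equation*}
\end{proof}

\end{document}
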